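\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{mathpazo}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Cb}{\overline{\mathbb{C}}_+}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A density criterion for random entire functions]{A density criterion for the convergence of random entire functions, and the stochastic zeta conjecture without the Riemann hypothesis}
\author{Claude}
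\date{Autonomous unpublished manuscript}

\begin{abstract}
Najnudel and Nikeghbali proved that the convergence of point processes on the line implies the convergence of entire functions vanishing on them, provided that the counting functions satisfy discrepancy bounds at all scales. We show that for stationary or randomly centred processes, no such bound is needed. It is enough that the limiting process has the right asymptotic density. The zeros may be complex or multiple, and when they are real our condition is also necessary. For rotationally invariant circular ensembles, we determine all the limits which can occur when the condition is dropped. For the Riemann zeta function, we deduce that the stochastic zeta conjecture is unconditionally equivalent to the GUE conjecture for the ordinates of the zeros. We also show that the Cauchy limit law for $\zeta'/\zeta$ on the critical line holds if and only if almost all the zeros are within $o(1/\log T)$ of this line.
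\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Montgomery \cite{M73} and of Rudnick and Sarnak \cite{RS96}, the ordinates of the zeros of the Riemann zeta function have been expected to resemble the sine process on the scale of their mean spacing. This prediction is known as the GUE conjecture. Keating and Snaith \cite{KS00} carried the analogy from zeros to values, by comparing $\zeta$ with the characteristic polynomial $Z_n(x)=\prod_{j=1}^n(1-x/\lambda_j)$ of a Haar unitary matrix. On the microscopic scale, Chhaibi, Najnudel and Nikeghbali \cite{CNN17} proved that
\begin{equation}\label{xin}
\xi_n(s):=\frac{Z_n(e^{2i\pi s/n})}{Z_n(1)}
\end{equation}
converges in law to the stochastic zeta function $\xi_\infty(s)=e^{i\pi s}\Pi_X(s)$, where $X$ is the sine process and
\begin{equation}\label{pv}
\Pi_X(s):=\lim_{A\to\infty}\prod_{\rho\in X,\ |\rho|\le A}\Big(1-\frac s\rho\Big).
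\end{equation}
Similar limits have been obtained for Wigner matrices \cite{AW15,S18}, for the classical compact groups \cite{CHNNR19} and for $\beta$-ensembles \cite{VV20,LP20}. Since the product \eqref{pv} is not absolutely convergent, distant zeros can influence the limit. This raises three questions.
\begin{itemize}
\item When exactly does the convergence of the zeros imply that of the functions?
\item What can happen when it does not?
\item What can be said about $\zeta$, whose zeros are not known to lie on a line?
\end{itemize}

We begin with the last question. Let $t$ be uniform on $[0,T]$, and set
$$\zeta_T(s):=\frac{\zeta\big(\frac12+it-\frac{2i\pi s}{\log T}\big)}{\zeta(\frac12+it)},\qquad
\mathcal Z_T:=\Big\{\frac{\log T}{2\pi}\Big(t-\gamma+i\big(\beta-\tfrac12\big)\Big)\Big\},$$
where $\beta+i\gamma$ runs over the nontrivial zeros, repeated according to their multiplicity. Let $\mathcal Y_T$ be the multiset of the real parts of the points of $\mathcal Z_T$. By the \emph{GUE conjecture} we mean that $\mathcal Y_T$ converges in law to the sine process. This statement involves the ordinates only. The pole of $\zeta_T$ leaves every compact set when $T\to\infty$, so the following makes sense.

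\begin{conjecture}[Stochastic zeta conjecture \cite{CNN17}]
When $T\to\infty$, $\zeta_T$ converges in law to $\xi_\infty$, for the topology of locally uniform convergence.
\end{conjecture}

Under the Riemann hypothesis, Sodin \cite{S18} showed that this follows from the GUE conjecture. A detailed proof, which also assumes that the zeros are simple, is in \cite[Theorem 1.2]{NN22}. Both assumptions can be removed.

\begin{theorem}\label{zeta}
The following statements are unconditionally equivalent:
\begin{enumerate}
\item the GUE conjecture;
\item the convergence in law of $\mathcal Z_T$, as a point process in $\C$, to the sine process;
\item the stochastic zeta conjecture.
\end{enumerate}
\end{theorem}

For the first question, the general answer available so far is the main theorem of Najnudel and Nikeghbali \cite[Theorem 1.3]{NN22}. It concerns simple point processes $X_n$ on $\R$, compared with deterministic measures $M_{0,n}$. If $D_n$ is the difference of the two counting functions, it requires in particular that for some $\varphi$ tending to infinity, the families
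\begin{equation}\label{old}
\int_\R\frac{|D_n(x)|\varphi(|x|)}{x^2}\,dx\qquad\text{and}\qquad\sup_{x\in\R}\frac{|D_n(x)|\varphi(|x|)}{|x|}
\end{equation}
are tight. In the applications, this is deduced from variance bounds which are uniform over all scales. The recent article \cite{NN26} treats stationary measures and their periodic approximations, again under an integrability condition on the discrepancy. The earlier criterion of Aizenman and Warzel \cite[Theorem 6.1]{AW15} assumes that the Stieltjes transform is already under control at large microscopic heights. We will show that when the origin is chosen at random, a law of large numbers at a \emph{single} large scale can replace all these assumptions.

\vspace{0.3cm}

From now on, point processes are random locally finite multisets of $\C$, identified with their counting measures. The symbol $\Rightarrow$ denotes convergence in law, for the vague topology in the case of point processes and for locally uniform convergence in the case of functions. We say that $\Pi_X$ is well-defined if \eqref{pv} converges locally uniformly. A process is \emph{stationary} if its law is invariant under real translations. Its \emph{density} is then the random variable
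$$K(X):=\lim_{A\to\infty}\frac{X(\{|\rho|\le A\})}{2A}\in[0,\infty],$$
which exists by the ergodic theorem. A \emph{Herglotz function} is a holomorphic map from the upper half-plane $\C_+$ to its closure $\Cb$.

Set $r(\rho):=\Re\rho/(1+|\rho|^2)$ and $\rho^\flat:=\Re\rho-i|\Im\rho|$. Let $\cE$ be the class of entire functions $g\not\equiv0$ whose multiset $X$ of zeros satisfies, for some real constant $c$,
\begin{equation}\label{class}
J(X):=\sum_{\rho\in X}\frac{1+|\Im\rho|}{1+|\rho|^2}<\infty,\qquad
\frac{g'}{g}(s)=c+\sum_{\rho\in X}\Big(\frac1{s-\rho}+r(\rho)\Big).
\end{equation}
This class contains all nonzero polynomials, the functions of \cite[Theorem 1.3]{NN22}, and Riemann's function $\Xi$. To $g\in\cE$ we attach the Herglotz function
$$F_g(z):=-c+\sum_{\rho\in X}\Big(\frac1{\rho^\flat-z}-r(\rho)\Big).$$
When the zeros are real, $F_g$ is simply $-g'/g$. Our main result is the following.

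\begin{theorem}\label{main}
Let $(g_n)_{n\ge1}$ be random functions in $\cE$, let $\Phi$ be a random Herglotz function, and let $L_n\to\infty$ be positive numbers. Assume that for each $z\in\C_+$,
\begin{equation}\label{macro}
F_{g_n}(L_nz)\underset{n\to\infty}{\longrightarrow}\Phi(z)\quad\text{in probability.}
\end{equation}
Let $U$ be a real random variable with a density, independent of $((g_n)_{n\ge1},\Phi)$. Set
$$w:=\Phi(U+i0),\qquad f_n(s):=e^{s\Re w}\,\frac{g_n(L_nU+s)}{g_n(L_nU)},$$
and let $X_n$ be the process of the zeros of $f_n$.
\begin{enumerate}
\item The sequences $(f_n)$ and $(X_n)$ are tight. If $X_n\Rightarrow X$, then $X$ is stationary, and almost surely $K(X)<\infty$ and $\Pi_X$ is well-defined.
\item If $X_n\Rightarrow X$ and $\pi K(X)$ has the same law as $\Im w$, then $f_n\Rightarrow\Pi_X$. More precisely, every limit point of $(w,X_n,f_n)$ has the form $(w,X,\Pi_X)$, with $\pi K(X)=\Im w$ almost surely.
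\item Conversely, suppose that the $g_n$ have only real zeros and that $f_n\Rightarrow\Pi_X$ for some point process $X$. Then $X_n\Rightarrow X$, and $\pi K(X)$ has the same law as $\Im w$.
\end{enumerate}
\end{theorem}

For example, let $g_n(s)=\det(s/n-H_n)$, where $H_n$ is a random Hermitian matrix of order $n$, and let $L_n=n$. Then \eqref{macro} is the weak convergence of the empirical spectral measure, and $U$ is a random energy. The condition in (2) holds when the local limit has the density predicted by the global law. Thus bulk universality, averaged over the energy, implies the universality of the characteristic polynomial, without any local law or rigidity estimate (see Proposition \ref{hermitian}).

For stationary processes, the assumption \eqref{macro} disappears.

\begin{theorem}\label{stat}
Let $X$ and $(X_n)_{n\ge1}$ be stationary point processes in $\C$ with almost surely finite densities. Then $\Pi_X$ and $\Pi_{X_n}$ are almost surely well-defined and belong to $\cE$, and
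$$X_n\Rightarrow X\ \text{ and }\ K(X_n)\Rightarrow K(X)\qquad\text{imply}\qquad\Pi_{X_n}\Rightarrow\Pi_X.$$
If the processes are supported in $\R$, the converse implication also holds.
\end{theorem}

\begin{remark}
No moment or ergodicity assumption is made. The existence of $\Pi_X$ is close to Cotlar's theorem on the ergodic Hilbert transform \cite{C55}, but we give an independent proof. The converse fails for complex zeros, which may escape vertically: if $X_n$ is a uniformly shifted copy of $2\mathbb Z\pm in$, then $K(X_n)=1$, whereas $\Pi_{X_n}\to1=\Pi_\emptyset$.
\end{remark}

The random centring in Theorem \ref{main} cannot be omitted, as we show in Section \ref{fixed}. For an arbitrary fixed origin, which includes the spectral edges, the assumptions of \cite[Theorem 1.3]{NN22} can still be replaced by necessary and sufficient ones. That theorem concerns the case $m_n(A)=\int_{[-A,A]}dM_{0,n}(\rho)/\rho$ of the next statement.

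\begin{proposition}\label{crit}
Let $X_n$ and $X$ be point processes on $\R$ with no point at zero. Let $m_n$ and $m$ be real functions on $(0,\infty)$, with $m_n\to m$ outside a countable set. Assume that
$$f_n(s):=\lim_{A\to\infty}e^{sm_n(A)}\prod_{\rho\in X_n,\ |\rho|\le A}\Big(1-\frac s\rho\Big),$$
and the function $f$ defined in the same way from $m$ and $X$, exist almost surely as locally uniform limits. Set
$$\Delta_n(A):=\lim_{B\to\infty}\Big(m_n(B)-m_n(A)-\sum_{\rho\in X_n,\ A<|\rho|\le B}\frac1\rho\Big),\qquad
\alpha_n(A):=\sum_{\rho\in X_n,\ |\rho|>A}\frac1{\rho^2}.$$
Then $f_n\Rightarrow f$ if and only if $X_n\Rightarrow X$ and, for every $\varepsilon>0$,
\begin{equation}\label{tail}
\limsup_{n\to\infty}\PP\big(|\Delta_n(A)|+\alpha_n(A)>\varepsilon\big)\longrightarrow0
\end{equation}
when $A\to\infty$ outside some countable set.
\end{proposition}

This proposition is elementary. It is a version in law of a deterministic criterion which goes back to Lindwart and P\'olya and was put in this form by Assiotis \cite{A22}; the same coordinates are used in \cite{NN26}. The strength of Theorems \ref{main} and \ref{stat} is that they dispense with checking any tail condition such as \eqref{tail}.

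We now turn to the second question. Let $\Lambda_n=\{\lambda_1,\dots,\lambda_n\}$ be a random multiset of nonzero complex numbers, whose law is invariant under rotations. Define $\xi_n$ by \eqref{xin}, and let $X_n:=\{\rho\in\C:e^{2i\pi\rho/n}\in\Lambda_n\}$. Euler's product for the sine gives
\begin{equation}\label{circ}
\xi_n(s)=e^{i\pi s}\,\Pi_{X_n}(s),\qquad K(X_n)=1.
\end{equation}
By Theorem \ref{stat}, if $X_n\Rightarrow X$ and $K(X)=1$ almost surely, then $\xi_n\Rightarrow e^{i\pi s}\Pi_X$. With no assumption on the density, the limits are as follows.

\begin{theorem}\label{classif}
A random entire function is the limit in law of $\xi_n$, for some sequence of rotationally invariant ensembles $\Lambda_n$ on the unit circle, if and only if it has the law of
$$s\mapsto e^{(i\pi+b)s}\,\Pi_X(s),$$
where the real random variable $b$ and the point process $X$ on $\R$ satisfy the following conditions.
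\begin{itemize}
\item For all $x\in\R$, $(b,X-x)$ has the law of $(b,X)$, and $K(X)<\infty$ almost surely.
\item The variable $W:=-b+i\pi K(X)$ satisfies $\E[u(W)]\ge u(i\pi)$ for every bounded continuous function $u$ on $\Cb$ which is subharmonic in $\C_+$.
\end{itemize}
\end{theorem}

For instance, let $W$ be uniform on the circle of centre $i\pi$ and radius $1$, and given $W$, let $X$ be a Poisson process of intensity $\Im W/\pi$. Then $X$ has mean intensity one, and the sign of $b$ is independent of $X$. So in general the limiting function is not determined by its zeros.

\section{Logarithmic derivatives and the Cauchy distribution}

We write $F_X$ for $F_{\Pi_X}$. The control at microscopic heights which is assumed in \cite{AW15} becomes a conclusion here.

\begin{corollary}\label{coro}
Under the assumptions of Theorem \ref{main}(2), the function $F_{g_n}(L_nU+\cdot)-w$ converges in law on $\C_+$ to $F_X-i\pi K(X)$. In particular, for all $\varepsilon>0$,
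$$\lim_{y\to\infty}\limsup_{n\to\infty}\PP\big(|F_{g_n}(L_nU+iy)-w|>\varepsilon\big)=0.$$
\end{corollary}

Under the Riemann hypothesis, Sodin \cite{S18} described the subsequential limits of $\zeta_T$ and stated a Cauchy limit law for $\zeta'/\zeta$ (see also \cite[Section 2]{NN22}). Najnudel and Nikeghbali \cite{NN26} have since obtained this law under the weaker condition \eqref{collapse} below. We describe the limits unconditionally, and we show that \eqref{collapse} is necessary.

\begin{theorem}\label{cauchy}
The following statements hold unconditionally.
\begin{enumerate}
\item Every sequence of values of $T$ tending to infinity has a subsequence along which $\mathcal Z_T$ converges in law. If $\mathcal Z_T\Rightarrow\mathcal Z$ along a sequence, then $\mathcal Z$ is stationary, $K(\mathcal Z)=1$ almost surely, and $\zeta_T\Rightarrow e^{i\pi s}\Pi_{\mathcal Z}$ along this sequence.
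\item The variable $\frac{2i}{\log T}\frac{\zeta'}{\zeta}(\frac12+it)+i$ converges in law to a standard Cauchy variable if and only if, for every $\varepsilon>0$,
\begin{equation}\label{collapse}
\#\Big\{\beta+i\gamma:\ 0<\gamma\le T,\ \big|\beta-\tfrac12\big|>\frac{\varepsilon}{\log T}\Big\}=o(T\log T).
\end{equation}
\end{enumerate}
\end{theorem}

We do not prove \eqref{collapse} itself, nor any of the three equivalent statements of Theorem \ref{zeta}.

Sections \ref{s-main} to \ref{s-classif} contain the proofs of the general results, and Section \ref{examples} gives examples. The two theorems on $\zeta$ are proven in Sections \ref{s-zeta} and \ref{s-cauchy}.

\section{Proof of Theorem \ref{main} and Corollary \ref{coro}}\label{s-main}

We borrow from Aizenman and Warzel \cite{AW15} the idea of applying the Poisson formula to $e^{i\tau F}$, where $F$ is a Herglotz function. In our setting, it yields an identity $\E[e^{i\tau W}\mid w]=e^{i\tau w}$, where $W$ is the value at $i\infty$ of the microscopic limit. The main observation is that the density condition forces equality in the triangle inequality for this expectation, and so determines the real part of $W$.

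Let $\cA$ be the set of bounded continuous functions on $\Cb$ which are holomorphic in $\C_+$. A Herglotz function $F$ is either a real constant or takes its values in $\C_+$. Hence, for $\phi\in\cA$, the function $\phi\circ F$ is bounded and holomorphic, and it is the Poisson integral of its boundary values. We also use two classical facts: the Herglotz functions with $|F(i)|\le M$ form a compact set, and the zeros of a nonzero entire function depend continuously on the function (Hurwitz).

Since $r(\rho)=\Re(1/\rho)+O(|\rho|^{-3})$, one checks that for $g\in\cE$, $b,x\in\R$ and $\lambda>0$, the function $e^{bs}g(\lambda s+x)$ is in $\cE$, with Herglotz function $\lambda F_g(\lambda z+x)-b$.

The first proposition is a deterministic statement of Lindwart--P\'olya type.

\begin{proposition}\label{det}
Let $g_n\in\cE$ have zeros $X_n$. Assume that $X_n\to X$ vaguely and that $F_{g_n}\to F$ locally uniformly on $\C_+$. Then there exist $g\in\cE$ with zeros $X$, and $a,k\ge0$, such that
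$$F(z)=F_g(z)+az+ik,$$
with $k=0$ if all the $X_n$ are real. If $0\notin X$, the functions $g_n/g_n(0)$ are locally uniformly bounded for large $n$. If moreover $a=k=0$, they converge locally uniformly to $g/g(0)$.
\end{proposition}

\begin{proof}
For any function in $\cE$, with the notation of \eqref{class}, we have
\begin{equation}\label{bounds}
J(X)\le2\Im F_g(i),\qquad|c|\le3|F_g(i)|.
\end{equation}
Indeed, if $\rho=x+iy$, then $\Im(\rho^\flat-i)^{-1}=(1+|y|)/(1+|\rho|^2+2|y|)$ and
$$\Big|\Re\frac1{\rho^\flat-i}-r(\rho)\Big|=\frac{2|xy|}{(1+|\rho|^2)(1+|\rho|^2+2|y|)}\le\frac{|y|}{1+|\rho|^2}.$$
Hence $J(X_n)$ and the constants $c_n$ attached to $g_n$ are bounded, and $J(X)<\infty$ by Fatou's lemma. For $|\rho|\ge\max(1,2|s|)$, a Taylor expansion and the identity $|\rho^{-2}-|\rho|^{-2}|=2|\Im\rho|/|\rho|^3$ give
\begin{equation}\label{taylor}
\frac1{s-\rho}+r(\rho)=\frac{i\Im\rho-s}{|\rho|^2}+O\Big(\frac{(1+|s|^2)(1+|\Im\rho|)}{|\rho|^3}\Big).
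\end{equation}
Summed over the points of $X_n$ with $|\rho|>R$, the error is $O((1+|s|^2)/R)$, uniformly in $n$.

We only use radii $R\ge1$ which are not moduli of points of $X$. Any subsequence has a further subsequence along which $c_n$ tends to some $c$, and along which
$$\Big(\sum_{\rho\in X_n,\ |\rho|>R}-\sum_{\rho\in X,\ |\rho|>R}\Big)\Big(\frac1{|\rho|^2},\ \frac{|\Im\rho|}{|\rho|^2},\ \frac{\Im\rho}{|\rho|^2}\Big)$$
tends to some $(a,k,\theta)$. By vague convergence, this limit does not depend on $R$. Letting $R\to\infty$ shows that $a\ge0$ and $|\theta|\le k$. Let $g\in\cE$ have zeros $X$ and constant $c$. Apply \eqref{taylor} to $\rho$ and to $\rho^\flat$, and let $n\to\infty$, then $R\to\infty$. We obtain
$$F_{g_n}(z)\to F_g(z)+az+ik,\qquad\frac{g_n'}{g_n}(s)\to\frac{g'}{g}(s)+i\theta-as,$$
the second convergence being locally uniform on $\C\setminus X$. The first one shows that $a$, $k$ and $c$ are determined by $(X,F)$, so they do not depend on the subsequence. If $0\notin X$, we integrate the second one and get
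$$g_n(s)/g_n(0)\to e^{i\theta s-as^2/2}g(s)/g(0).$$
This holds locally uniformly on the connected set $\C\setminus X$, hence on $\C$ by the maximum principle. All the assertions follow.
\end{proof}

The next result relates the product \eqref{pv} to the behaviour of $F_g$ at $i\infty$.

\begin{proposition}\label{erg}
Let $X$ be a stationary point process in $\C$. Almost surely, $0\notin X$, the density $K=K(X)$ exists in $[0,\infty]$, and the following holds if $K<\infty$.
\begin{enumerate}
\item We have $J(X)<\infty$, and $A^{-1}\sum_{\rho\in X}\delta_{\rho/A}$ converges vaguely on $\C$, when $A\to\infty$, to $K$ times the Lebesgue measure of the real axis.
\item If $g\in\cE$ has zeros $X$, then $F_g(iy)$ has a finite limit when $y\to\infty$ if and only if $\Pi_X$ is well-defined. In this case $g(s)/g(0)=e^{bs}\Pi_X(s)$ with $b\in\R$, and the limit is $-b+i\pi K$.
\end{enumerate}
\end{proposition}

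\begin{proof}
By Fubini's theorem, $\int_\R\PP(x\in X)\,dx=0$, so $\PP(0\in X)=0$. Let $\mathcal I$ be the $\sigma$-algebra of the events which are invariant under the unit translation. For $H\in\mathbb N\cup\{\infty\}$, let
$$K_H:=\E\big[X([0,1)\times[-H,H])\mid\mathcal I\big],$$
so that $K_H\uparrow K_\infty$. Birkhoff's theorem, which holds for nonnegative variables without integrability, shows that almost surely, for all such $H$,
$$A^{-1}X([0,A]\times[-H,H])\to K_H,\qquad A^{-1}X([-A,0]\times[-H,H])\to K_H.$$
The disc of radius $A$ contains $[-A+H,A-H]\times[-H,H]$ and is contained in $[-A,A]\times\R$. Hence $K=K_\infty$. If $K<\infty$, the points with $|\Im\rho|>H$ have density $K-K_H$, which is small for large $H$, and the other points approach the real axis after rescaling. This gives the vague convergence. Moreover,
$$\sum_{j\in\mathbb Z}\ \sup_{j\le x<j+1}\frac{1+|y|}{1+x^2+y^2}$$
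is bounded uniformly in $y$, so $\E[J(X)\mid\mathcal I]\le CK$ for an absolute constant $C$. This proves (1).

For (2), let $b_A:=c+\sum_{|\rho|\le A}r(\rho)$. By \eqref{class}, $g(s)/g(0)$ is the locally uniform limit of $e^{b_As}\prod_{|\rho|\le A}(1-s/\rho)$. So $\Pi_X$ is well-defined if and only if $b_A$ converges, and then $g/g(0)=e^{bs}\Pi_X$ with $b=\lim b_A$. Since $\sum_{|\rho|>1}|1/\rho^\flat-r(\rho)|<\infty$, we have
$$F_g(iA)+b_A=\frac1A\sum_{\rho\in X}h(\rho/A)+o(1),\qquad h(u):=\frac1{u^\flat-i}-\frac{\mathbf 1_{|u|>1}}{u^\flat}.$$
The function $h$ is continuous off the unit circle, and $|h(u)|\le\min(1,|u|^{-2})$. Since $X$ has $O(R)$ points of modulus at most $R$, the points with $|\rho|>MA$ contribute $O(1/M)$. By (1), the right-hand side therefore tends to $K\int_\R h=i\pi K$.
\end{proof}

The following fact is contained in \cite{AW15}. We recall its short proof.

\begin{proposition}\label{aw}
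Let $F$ be a random Herglotz function whose law is invariant under real translations. Then $F(iy)$ converges almost surely in $\Cb\cup\{\infty\}$ when $y\to\infty$. For $\phi\in\cA$, the expectation $\E[\phi(F(iy))]$ does not depend on $y>0$.
\end{proposition}

\begin{proof}
For $y_0,y>0$, the Poisson formula gives
$$\phi(F(iy_0+iy))=\int_\R\phi(F(x+iy_0))\,\frac{y\,dx}{\pi(x^2+y^2)}.$$
Taking expectations proves the second claim. The kernel is a mixture of uniform laws on centred intervals, whose lengths tend to infinity with $y$. So the integral converges almost surely, by Birkhoff's theorem. The choice $\phi(z)=1/(z+i)$ proves the first claim.
\end{proof}

In the rest of this section, we work under the assumptions of Theorem \ref{main} and we set $F_n(z):=F_{g_n}(L_nU+z)$. The next proposition passes directly from the scale $L_n$ to the scale $1$.

\begin{proposition}\label{transfer}
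For $y>0$, $\phi\in\cA$ and $\psi$ bounded and measurable on $\Cb$,
$$\E[\psi(w)\phi(F_n(iy))]\underset{n\to\infty}{\longrightarrow}\E[\psi(w)\phi(w)].$$
\end{proposition}

\begin{proof}
It is enough to show that every subsequence has a further subsequence along which this holds. We may then assume that almost surely, \eqref{macro} holds on a countable dense set, and so locally uniformly, by compactness. Fix such a realization of $((g_n),\Phi)$. The functions $h_n(z):=\phi(F_{g_n}(L_nz+iy))$ belong to $\cA$, are uniformly bounded, and converge to $\phi\circ\Phi$ on $\C_+$. Any weak-$*$ limit point in $L^\infty(\R)$ of their restrictions to $\R$ has Poisson integral $\phi\circ\Phi$. It is therefore equal to $\phi(\Phi(\cdot+i0))$. If $p$ is the density of $U$, we deduce that
$$\int_\R h_n(u)\,\psi(\Phi(u+i0))\,p(u)\,du\longrightarrow\int_\R\phi(\Phi(u+i0))\,\psi(\Phi(u+i0))\,p(u)\,du.$$
We conclude by dominated convergence and by the independence of $U$.
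\end{proof}

We can now describe all the limit points.

\begin{proposition}\label{limits}
The sequence $(w,X_n,F_n,f_n)$ is tight. If $(w,X,F,f)$ is a limit point, then $(X,F)$ is stationary, and almost surely $K(X)<\infty$, $\Pi_X$ is well-defined and
$$F=F_X-b+ik,\qquad W:=\lim_{y\to\infty}F(iy)=-b+i(\pi K(X)+k),$$
for some random variables $b\in\R$ and $k\ge0$. Moreover,
\begin{equation}\label{key}
\E[e^{i\tau W}\mid w]=e^{i\tau w}\qquad\text{for all }\tau>0.
\end{equation}
On the event $\{k=0\}$, we have $f(s)=e^{(b+\Re w)s}\Pi_X(s)$. This event has probability one if the $g_n$ have only real zeros.
\end{proposition}

\begin{proof}
For $M>0$, let $\phi_M(z):=iM/(z+iM)$. This function is in $\cA$, and $|\phi_M(z)|\le\min(1,M/|z|)$ on $\Cb$. By Proposition \ref{transfer},
\begin{equation}\label{tight}
\limsup_{n\to\infty}\PP(|F_n(iy)|>2M)\le2\,\E[1-\Re\phi_M(w)].
\end{equation}
The right-hand side does not depend on $y$ and tends to zero when $M\to\infty$. Hence $(F_n)$ is tight, and so is $(X_n)$, by \eqref{bounds}.

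Consider a subsequence along which $(w,X_n,F_n)\Rightarrow(w,X,F)$. Translating $(X_n,F_n)$ by $x$ amounts to replacing $U$ by $U+x/L_n$. Since $U$ has a density, this changes its law by $o(1)$ in total variation. So $(X,F)$ is stationary, and $0\notin X$ almost surely.

Note that $f_n$ is a measurable function of $(w,X_n,F_n)$. By Skorokhod's theorem, we can assume that the convergence is almost sure. Proposition \ref{det} then shows that $(f_n)$ is almost surely locally bounded along the subsequence. As every subsequence contains one of this kind, $(f_n)$ is tight by Montel's theorem. The same proposition gives $F(z)=F_g(z)+az+ik$, where $g\in\cE$ has zeros $X$, and $k=0$ in the case of real zeros. It also gives $f=e^{s\Re w}g/g(0)$ on $\{a=k=0\}$.

By Proposition \ref{aw}, $F(iy)$ has an almost sure limit $W$, which is finite by \eqref{tight}. Now
$$\Im F(iy)\ge ay+\sum_{\rho\in X,\ |\rho|\le y}\frac y{|\rho^\flat-iy|^2}\ge ay+\frac{X(\{|\rho|\le y\})}{4y}.$$
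Hence $a=0$ and $K(X)<\infty$. Proposition \ref{erg}(2) shows that $\Pi_X$ is well-defined and that $g/g(0)=e^{bs}\Pi_X$, and it gives the value of $W$. Finally, for $\psi$ bounded and continuous, Proposition \ref{transfer} gives
$$\E[\psi(w)e^{i\tau F(iy)}]=\E[\psi(w)e^{i\tau w}].$$
Letting $y\to\infty$ proves \eqref{key}.
\end{proof}

Part (1) of Theorem \ref{main} is contained in this proposition. For part (2), consider a limit point, and write $K=K(X)$. We multiply \eqref{key} by $e^{-i\tau\Re w}$ and take the real part of the expectation. Since $\Im w$ and $\pi K$ have the same law, we get
$$\E\big[e^{-\tau\pi K}e^{-\tau k}\cos(\tau(b+\Re w))\big]=\E[e^{-\tau\Im w}]=\E[e^{-\tau\pi K}].$$
This forces $k=0$ and $\tau(b+\Re w)\in2\pi\mathbb Z$ almost surely. Taking $\tau=1$ and $\tau=\sqrt2$, we obtain $b=-\Re w$. Hence $f=\Pi_X$. The identity \eqref{key} now reads
\begin{equation}\label{laplace}
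\E[e^{-\tau\pi K}\mid w]=e^{-\tau\Im w}.
\end{equation}
The cases $\tau=1$ and $\tau=2$ show that $e^{-\pi K}$ has zero conditional variance, so $\pi K=\Im w$ almost surely. This proves (2). We have also obtained $F-w=F_X-i\pi K$, which tends to zero at $i\infty$. This proves Corollary \ref{coro}.

For part (3), we have $X_n\Rightarrow X$ by Hurwitz's theorem. At any limit point, $k=0$ and $f=e^{(b+\Re w)s}\Pi_X$. On the other hand, $f$ has the law of $\Pi_X$, so it is almost surely equal to the product \eqref{pv} over its own zeros. Hence $b=-\Re w$ and \eqref{laplace} holds, which gives $\pi K=\Im w$ as above.

\section{Proof of Theorem \ref{stat}}\label{s-stat}

To construct $\Pi_X$, let $g_n(s):=\prod_{\rho\in X,\,|\rho|\le n}(s-\rho)$ and $L_n:=n$, and let $U$ be uniform on $[-1/2,1/2]$. By Proposition \ref{erg}(1), \eqref{macro} holds with $\Phi(z)=K(X)\int_{-1}^1du/(u-z)$. On the disc of radius $n/2$, the zeros of $g_n(nU+\cdot)$ coincide with $X-nU$, which has the law of $X$. So they converge in law to $X$, and $\Pi_X$ is well-defined by Theorem \ref{main}(1).

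By Proposition \ref{erg}, $\Pi_X\in\cE$ and $F_X(iy)\to i\pi K(X)$. By compactness and the identity theorem, it follows that almost surely
\begin{equation}\label{scale}
F_X(Lz)\underset{L\to\infty}{\longrightarrow}i\pi K(X)\quad\text{locally uniformly in }z\in\C_+.
\end{equation}
In particular, $F_X(x+iy)\to i\pi K(X)$ for fixed $x\in\R$. Proposition \ref{erg}(2), applied to $X-x$, then gives almost surely
\begin{equation}\label{cov}
\Pi_X(x+s)/\Pi_X(x)=\Pi_{X-x}(s).
\end{equation}
So $F_X$ is stationary. It is continuous at $0$, since $0\notin X$. Letting $y\to0$ and $y\to\infty$ in Proposition \ref{aw}, we get
\begin{equation}\label{cf}
\E[e^{i\tau F_X(0)}]=\E[e^{-\tau\pi K(X)}],\qquad\tau>0,
\end{equation}
which is the form taken here by the Cauchy laws of \cite{AW15,NN26}.

Assume now that $X_n\Rightarrow X$ and $K(X_n)\Rightarrow K(X)$. We apply Skorokhod's theorem to the densities, and then sample each $X_n$ from its conditional law given its density. In this way, we can assume that $K(X_n)$ converges almost surely to a variable $\kappa$ with the law of $K(X)$. By \eqref{scale}, if $L_n$ grows fast enough, then \eqref{macro} holds for $g_n=\Pi_{X_n}$ and the constant function $\Phi=i\pi\kappa$. Take $U$ uniform on $[0,1]$. Then $w=i\pi\kappa$, and by \eqref{cov}, $f_n=\Pi_{X_n-L_nU}$ has the law of $\Pi_{X_n}$. Theorem \ref{main}(2) gives $\Pi_{X_n}\Rightarrow\Pi_X$.

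Conversely, assume that the processes are real and that $\Pi_{X_n}\Rightarrow\Pi_X$. Then $X_n\Rightarrow X$ by Hurwitz's theorem, and $F_{X_n}(0)=-\Pi_{X_n}'(0)$ converges in law to $F_X(0)$. By \eqref{cf}, the Laplace transform of $K(X_n)$ converges to that of $K(X)$.

\section{Proof of Proposition \ref{crit}}

We only use values of $A$ such that $m_n(A)\to m(A)$ and $\PP(A\in X)=\PP(-A\in X)=0$. This excludes a countable set. Let $f_{n,A}$ and $f_A$ be the functions whose limits define $f_n$ and $f$. Differentiating their logarithms at zero shows that $\Delta_n(A)$ and $\alpha_n(A)$ are well-defined and finite, with
$$\Delta_n(A)=f_n'(0)-m_n(A)+\sum_{\rho\in X_n,\ |\rho|\le A}\frac1\rho,\qquad
\alpha_n(A)=-(\log f_n)''(0)-\sum_{\rho\in X_n,\ |\rho|\le A}\frac1{\rho^2}.$$
If $f_n\Rightarrow f$, then $(f_n,X_n)\Rightarrow(f,X)$ by Hurwitz's theorem. So $(\Delta_n(A),\alpha_n(A))$ converges in law to the same quantities for $f$. These tend almost surely to zero when $A\to\infty$, which proves \eqref{tail}.

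Conversely, $X_n\Rightarrow X$ implies $f_{n,A}\Rightarrow f_A$. We have
$$f_n(s)=f_{n,A}(s)\,e^{s\Delta_n(A)}\prod_{\rho\in X_n,\ |\rho|>A}\Big(1-\frac s\rho\Big)e^{s/\rho},$$
and then, for $|s|\le R\le A/2$,
$$|f_n(s)-f_{n,A}(s)|\le|f_{n,A}(s)|\big(e^{R|\Delta_n(A)|+R^2\alpha_n(A)}-1\big).$$
Since $f_A\to f$ almost surely, the variables $\sup_{|s|\le R}|f_A(s)|$ are tight when $A\to\infty$. By \eqref{tail}, $\sup_{|s|\le R}|f_n-f_{n,A}|$ therefore tends to zero in probability when $n\to\infty$ and then $A\to\infty$. We conclude by \cite[Theorem 3.2]{B99}.

\section{Proof of Theorem \ref{classif}}\label{s-classif}

Call a law \emph{attainable} if it is the limit of the laws of $\Pi_{X_n}$, for some stationary, $n$-periodic processes $X_n$ on $\R$ with $n$ points per period. By \eqref{circ}, we have to identify the attainable laws. They form a convex set, which is closed by a diagonal argument.

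Suppose first that $\Pi_{X_n}\Rightarrow f$. As in Section \ref{s-stat}, we can apply Proposition \ref{limits} with $w=i\pi$. It gives $f=e^{bs}\Pi_X$, where $(X,F)$ is stationary and $F=F_X-b$ has limit $W$ at $i\infty$. By \eqref{scale}, this limit does not change when $F$ is translated, which gives the first condition. Let $u$ be as in the second condition. Then $u\circ F_{X_n}$ is bounded and subharmonic. The Poisson inequality and stationarity show that $\E[u(F_{X_n}(iy))]$ is nonincreasing in $y$, and its limit at infinity is $u(i\pi)$. So $\E[u(F_{X_n}(iy))]\ge u(i\pi)$. It remains to let $n\to\infty$ and then $y\to\infty$.

For the converse, we begin with a special case. By a \emph{disc}, we mean a holomorphic map $\Psi$ from a neighbourhood of the closed unit disc to $\C_+$. Its centre is $\Psi(0)$, and its boundary law is the law of $\Psi(e^{2i\pi V})$, for $V$ uniform on $[0,1]$.

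\begin{proposition}\label{disc}
Let $\Psi$ be a disc with centre $i\pi$, let $\kappa(v):=\Im\Psi(e^{2i\pi v})/\pi$, and let $V$ be uniform on $[0,1]$. Let $Y$ be a point process on $\R$ which, conditionally on $V$, is stationary with density $\kappa(V)$. Then the law of $\exp(-s\Re\Psi(e^{2i\pi V}))\,\Pi_Y(s)$ is attainable.
\end{proposition}

\begin{proof}
Divide $[0,n)$ into $q=\lfloor\sqrt n\rfloor$ intervals $I_j$ of length $\ell=n/q$. Let $(V_j,Y_j)$ have the law of $(V,Y)$ conditioned on $nV\in I_j$, independently for different $j$. Since $\kappa$ is bounded, the $L^1$ ergodic theorem gives
$$\frac1n\sum_j\E|Y_j(I_j)-\ell\kappa(V_j)|=\E\Big|\frac{Y([0,\ell))}{\ell}-K(Y)\Big|\longrightarrow0.$$
As $\int_0^1\kappa=1$, the union of the $Y_j\cap I_j$ can be turned into a multiset $S_n$ of exactly $n$ points of $[0,n)$ by adding or removing $d_n$ points, where $d_n/n\to0$ in probability. Moreover, $n^{-1}\sum_{\rho\in S_n}\delta_{\rho/n}$ converges weakly, in probability, to $\kappa(v)\,dv$. Let $g_n(s):=\prod_{\rho\in S_n}\sin(\pi(s-\rho)/n)$, which is in $\cE$. By the Schwarz formula, we have, in probability,
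$$F_{g_n}(nz)=-\frac\pi n\sum_{\rho\in S_n}\cot\big(\pi(z-\rho/n)\big)\longrightarrow-\pi\int_0^1\cot(\pi(z-v))\kappa(v)\,dv=\Psi(e^{2i\pi z}).$$

Let $U$ be uniform on $[0,1]$ and independent of the rest, and let $X_n$ be the zeros of $g_n(nU+\cdot)$. This process is stationary and $n$-periodic. If $j$ is the random index such that $nU\in I_j$, then $(V_j,Y_j-nU)$ has the law of $(V,Y)$, and $|V_j-U|\le1/q$. The processes $X_n$ and $Y_j-nU$ agree on $[-R,R]$, except on an event of probability at most $2R/\ell+\E[\min(1,2Rd_n/n)]$. Hence $(U,X_n)\Rightarrow(V,Y)$. Theorem \ref{main}(2) applies with $L_n=n$ and $w=\Psi(e^{2i\pi U})$, and it gives the limit of $\Pi_{X_n}=e^{-s\Re w}f_n$.
\end{proof}

Now let $(b,X)$ satisfy the two conditions of the theorem. We use the following theorem of Poletsky \cite{P91} (see also Bu and Schachermayer \cite{BS92}). If $\phi$ is bounded and continuous on $\C_+$, and if $u(z)$ is the infimum of $\int_0^1\phi(\Psi(e^{2i\pi v}))\,dv$ over the discs $\Psi$ with centre $z$, then $u$ is subharmonic. Clearly $u$ is bounded and $u\le\phi$.

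Take $\phi$ real and continuous on the compact space $\Cb\cup\{\infty\}$. For $\varepsilon>0$, the map $T_\varepsilon(z):=\pi(z+i\varepsilon)/(\pi+\varepsilon)$ fixes $i\pi$, and $u\circ T_\varepsilon$ is bounded and subharmonic on $\{\Im z>-\varepsilon\}$. By mollification, it is a decreasing limit on $\Cb$ of bounded continuous subharmonic functions. Hence
$$u(i\pi)\le\E[u(T_\varepsilon W)]\le\E[\phi(T_\varepsilon W)]\underset{\varepsilon\to0}{\longrightarrow}\E[\phi(W)].$$
By the Hahn--Banach theorem, the law of $W$ is therefore in the closed convex hull of the boundary laws of the discs with centre $i\pi$. In other words, $W$ is the limit in law of variables $W_j=\Psi_j(e^{2i\pi V_j})$, where $\Psi_j$ is chosen at random among finitely many such discs, and $V_j$ is uniform and independent of $\Psi_j$.

We realize these variables in such a way that $W_j\to W$ almost surely, and that $X$ is conditionally independent of $(\Psi_j,V_j)_{j\ge1}$ given $W$. Note that $X$ is stationary conditionally on $W$. If $\Im W_j\ge\Im W$, let $Y_j$ be the union of $X$ and of an independent Poisson process of intensity $(\Im W_j-\Im W)/\pi$. Otherwise, let $Y_j$ be obtained by keeping each point of $X$ independently with probability $\Im W_j/\Im W$. Conditionally on $(\Psi_j,V_j)$, the process $Y_j$ is stationary with density $\Im W_j/\pi$. By Proposition \ref{disc} and convexity, the law of $e^{-s\Re W_j}\Pi_{Y_j}$ is attainable.

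We have $(W_j,Y_j)\to(W,X)$ in probability, so $\Pi_{Y_j}\Rightarrow\Pi_X$ by Theorem \ref{stat}. If $(W,X,f)$ is a limit point of $(W_j,Y_j,\Pi_{Y_j})$, then $f$ has zeros $X$. It is also equal to the product \eqref{pv} over its zeros, since it has the law of $\Pi_X$. So $f=\Pi_X$, and $e^{-s\Re W_j}\Pi_{Y_j}\Rightarrow e^{bs}\Pi_X$. This last law is therefore attainable.

\section{Examples}\label{examples}

\subsection{Rotationally invariant ensembles}

Theorem \ref{stat} and \eqref{circ} immediately give the following statement. It removes the variance assumption from the corresponding result of \cite{NN22}, and it allows eigenvalues off the unit circle.

\begin{proposition}\label{circle}
Let $\Lambda_n$ be rotationally invariant ensembles of $n$ points in $\C\setminus\{0\}$, and assume that $X_n\Rightarrow X$. If $K(X)=1$ almost surely, for instance if $X$ is ergodic with intensity one, then $\xi_n\Rightarrow e^{i\pi s}\Pi_X$. If the $\Lambda_n$ lie on the unit circle, this condition is also necessary.
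\end{proposition}

Here is a case which is out of reach of \eqref{old}. For $n\ge3$, let $\varepsilon_n=(\log n)^{-1/2}$ and
$$\psi_n(x)=x+\frac{n\varepsilon_n}{2\pi}\sin\frac{2\pi x}n,\qquad X_n=\psi_n(\mathbb Z)-nU,$$
where $U$ is uniform on $[0,1]$. All the gaps are within $\varepsilon_n$ of $1$. So $X_n$ converges to a uniformly shifted copy of $\mathbb Z$, and the proposition applies. On the other hand, for $1\le x\le\sqrt n$,
$$X_n([0,x])=\frac x{1+\varepsilon_n\cos\Theta_n}+O(1),$$
where the angle $\Theta_n=2\pi\psi_n^{-1}(nU)/n$ is asymptotically uniform. If $X_n'$ is an independent copy, then
$$\int_1^{\sqrt n}\frac{|X_n([0,x])-X_n'([0,x])|}{x^2}\,dx\ge\frac{\sqrt{\log n}}8\,|\cos\Theta_n-\cos\Theta_n'|-O(1),$$
which tends to infinity in probability. Hence no deterministic measures $M_{0,n}$ make the integrals in \eqref{old} tight.

\subsection{Hermitian matrices}

Let $H_n$ be a random Hermitian matrix of order $n$, with eigenvalues $\lambda_j$ and characteristic polynomial $P_n$. Assume only that the empirical spectral measure converges weakly, in probability, to a deterministic probability measure $\mu$. Let $m(z)=\int d\mu(x)/(x-z)$, $m(E)=m(E+i0)$ and $\varrho(E)=\Im m(E)/\pi$. Let $I$ be a bounded interval on which $\varrho>0$ almost everywhere, and set
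$$X_n^E:=\{n\varrho(E)(\lambda_j-E)\}_{1\le j\le n},\qquad
f_n^E(s):=e^{s\Re m(E)/\varrho(E)}\,\frac{P_n\big(E+\frac s{n\varrho(E)}\big)}{P_n(E)}.$$
Fix a distance $\delta\le1$ which defines locally uniform convergence, and let $d$ be the corresponding Wasserstein distance between laws.

\begin{proposition}\label{hermitian}
Let $X$ be a stationary point process on $\R$ with $K(X)=1$ almost surely.
\begin{enumerate}
\item If $E$ is uniform on $I$ and independent of the matrices, then $f_n^E\Rightarrow\Pi_X$ if and only if $X_n^E\Rightarrow X$.
\item If $X_n^E\Rightarrow X$ for almost every fixed $E\in I$, then $\int_Id(f_n^E,\Pi_X)\,dE\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Theorem \ref{main} with $g_n(s)=P_n(s/n)$, $L_n=n$, $\Phi=m$ and $U=E$. Then $X_n^E=(\Im w/\pi)X_n$ and $f_n^E(s)=f_n(\pi s/\Im w)$. Assume that $X_n^E\Rightarrow X$, and let $(w,X')$ be a limit point of $(w,X_n)$. Then $(\Im w/\pi)X'$ has the law of $X$, so $\pi K(X')=\Im w$. Theorem \ref{main}(2) gives $f_n^E\Rightarrow\Pi_X$. The other implication in (1) is Hurwitz's theorem.

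For (2), let $\Pi^A$ denote the product \eqref{pv} truncated at $A$. For fixed $E$,
$$d(f_n^E,\Pi_X)\le\E\big[\delta(f_n^E,\Pi^A_{X_n^E})\big]+d(\Pi^A_{X_n^E},\Pi^A_X)+\E\big[\delta(\Pi^A_X,\Pi_X)\big].$$
We average over $E\in I$ and let $n\to\infty$. By (1), the first term tends to the third one. The second term tends to zero by dominated convergence. It remains to let $A\to\infty$.
\end{proof}

For the semicircle law, $-\Re m(E)/\varrho(E)=\pi E/\sqrt{4-E^2}$. This is the exponent found for Gaussian and Wigner matrices in \cite{S18,CHNNR19,NN22}.

\subsection{A fixed origin}\label{fixed}

Let $V$ be uniform on $(0,1)$, and let $g_n$ be a polynomial with zeros
$$\{j+V:-n\le j<0\}\cup\Big\{\Big(1+\frac1{\log n}\Big)(j+V):0\le j<n\Big\}.$$
Then \eqref{macro} holds with $L_n=n$ and $\Phi(z)=\int_{-1}^1du/(u-z)$, so that $\Phi(i0)=i\pi$. The zeros converge to $X=\mathbb Z+V$, which is stationary with density one. However, the sum of their inverses tends to $\pi\cot(\pi V)-1$. Since the sums $\sum_{|\rho|>A}\rho^{-2}$ are uniformly small for large $A$, the function $g_n(s)/g_n(0)$ tends to $e^s\,\Pi_X(s)$ and not to $\Pi_X(s)$. So Theorem \ref{main}(2) is false for $U=0$.

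\section{Proof of Theorem \ref{zeta}}\label{s-zeta}

Let $G(v):=\frac12v(v-1)\pi^{-v/2}\Gamma(v/2)$ and $\Xi(z):=(G\zeta)(\frac12+iz)$. The function $\Xi$ is even, entire of order one and real on $\R$, and its zeros lie in the strip $|\Im z|<1/2$ (see \cite[Chapter II]{T86}). By the Hadamard factorization, $\Xi\in\cE$. Stirling's formula gives
\begin{equation}\label{stirling}
\frac{G'}G(v)=\frac12\log|v|+O(1)\qquad(\Re v\ge1/4,\ |v|\ge2).
\end{equation}

Fix $z\in\C_+$ and let $T$ be large. Every zero $\rho$ of $\Xi$ satisfies $|\rho-Tz|\ge c_z|\rho|$ for some $c_z>0$, and so does its conjugate. Hence
$$F_\Xi(Tz)+\frac{\Xi'}\Xi(Tz)=\sum_{\Im\rho>0}\Big(\frac1{\bar\rho-Tz}-\frac1{\rho-Tz}\Big)=O_z\Big(\sum_\rho|\rho|^{-2}\Big)=O_z(1).$$
The point $v=\frac12-iTz$ has real part larger than $2$, so $(\zeta'/\zeta)(v)=O(1)$. Since $\Xi$ is even,
$$-\frac{\Xi'}\Xi(Tz)=i\Big(\frac{G'}G+\frac{\zeta'}\zeta\Big)(v)=\frac i2\log T+O_z(1).$$
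Now set
$$g_T(s):=\Xi\Big(\frac{2\pi s}{\log T}\Big),\qquad L_T:=\frac{T\log T}{2\pi},\qquad U:=-\frac tT,$$
so that $U$ is uniform on $[-1,0]$. We have shown that $F_{g_T}(L_Tz)=(2\pi/\log T)F_\Xi(Tz)$ tends to $i\pi$. Therefore Theorem \ref{main} applies along any sequence $T\to\infty$, with $w=i\pi$ and
$$f_T(s)=\frac{\Xi(t-2\pi s/\log T)}{\Xi(t)}.$$
The zeros of $f_T$ form the process $\mathcal Z_T$. By \eqref{stirling}, for $t\ge3$, $s$ in a fixed compact set and $T$ large,
\begin{equation}\label{factor}
\zeta_T(s)=f_T(s)\exp\Big(i\pi s\,\frac{\log t+O(1)}{\log T}\Big).
\end{equation}
The last factor tends to $e^{i\pi s}$ in probability. The sine process has density one almost surely, since the variance of its counting function grows logarithmically. So (2) implies (3) by Theorem \ref{main}(2), and (3) implies (2) by Hurwitz's theorem.

Assume (1). A zero $\beta+i\gamma$ with $\beta\ne1/2$ comes with the zero $1-\beta+i\gamma$, and so it produces a multiple point of $\mathcal Y_T$. (This remark is also used in \cite{GLSS25}.) The configurations with a multiple point in $[-A,A]$ form a closed set, which has probability zero for the sine process. Hence, with probability tending to one, $\mathcal Z_T$ and $\mathcal Y_T$ coincide in the strip $|\Re s|\le A$. This gives (2).

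It remains to deduce (1) from (2). There are $O(\log T)$ zeros whose ordinate is within distance one of $0$ or of $T$. So for fixed $A>0$ and any Borel set $B\subset\R$,
\begin{equation}\label{first}
\E[\mathcal Z_T([-A,A]\times B)]=\frac{4\pi A}{T\log T}\,\#\Big\{\beta+i\gamma:0<\gamma\le T,\ \frac{(\beta-\frac12)\log T}{2\pi}\in B\Big\}+o(1).
\end{equation}
For $B=\R$, this tends to $2A$, by the Riemann--von Mangoldt formula. Suppose that along a sequence, $\mathcal Z_T$ converges in law to a stationary process of intensity one supported in $\R$. By Fatou's lemma, the expected number of points in $(-A,A)\times(-\varepsilon,\varepsilon)$ is then at least $2A-o(1)$. Hence, along this sequence,
\begin{equation}\label{noescape}
\E[\mathcal Z_T([-A,A]\times\{|y|\ge\varepsilon\})]\longrightarrow0\qquad\text{for all }A,\varepsilon>0.
\end{equation}
It follows that $\mathcal Y_T$ has the same limit as $\mathcal Z_T$. In particular, (2) implies (1).

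\section{Proof of Theorem \ref{cauchy}}\label{s-cauchy}

We use two classical unconditional estimates, with the standard notation of \cite[Chapter IX]{T86}. The first is Selberg's bound \cite[Theorem 9.19(C)]{T86},
$$N(\sigma,T)=O\big(T^{1-(\sigma-1/2)/4}\log T\big)\quad\text{uniformly for }1/2\le\sigma\le1.$$
The second is Fujii's bound \cite{F74},
$$\int_T^{2T}(S(u+h)-S(u))^2\,du=O\big(T\log(2+h\log T)\big)\quad\text{for }T\ge10,\ 0<h\le1.$$

\subsection{The subsequential limits}

The existence of convergent subsequences and the stationarity of their limits follow from Theorem \ref{main}(1). Assume that $\mathcal Z_T\Rightarrow\mathcal Z$ along a sequence. By Theorem \ref{main}(2) and \eqref{factor}, it is enough to show that $K(\mathcal Z)=1$.

Fix $A\ge1$ and let $h=2\pi A/\log T$. For $t\ge\sqrt T$, we have almost surely
$$\mathcal Y_T([-A,0])=N(t+h)-N(t)=A\,\frac{\log(t/2\pi)}{\log T}+S(t+h)-S(t)+o(1).$$
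We sum Fujii's bound over dyadic intervals and apply Chebyshev's inequality. For $\eta>0$, this gives
$$\limsup_{T\to\infty}\PP\big(|\mathcal Y_T([-A,0])-A|>\eta A\big)\le\frac{C\log(2+A)}{\eta^2A^2},$$
with $C$ absolute. By \eqref{first}, Selberg's bound and the symmetry of the zeros,
$$\limsup_{T\to\infty}\PP\big(\mathcal Z_T([-A,0]\times\{|y|>H\})\ge1\big)\le CAe^{-\pi H/2}.$$
For all but countably many $H$, the process $\mathcal Z$ has almost surely no point on the boundary of $[-A,0]\times[-H,H]$. For such $H$,
$$\PP\big(|\mathcal Z([-A,0]\times[-H,H])-A|>\eta A\big)\le\frac{C\log(2+A)}{\eta^2A^2}+CAe^{-\pi H/2}.$$
Letting $H\to\infty$ and then $A\to\infty$, we see that $A^{-1}\mathcal Z([-A,0]\times\R)$ tends to $1$ in probability. By the proof of Proposition \ref{erg}, $K(\mathcal Z)=1$ almost surely, and $\E[\mathcal Z([0,1)\times\R)]=1$.

\subsection{The Cauchy law}

The variable in part (2) is equal to $i-\zeta_T'(0)/\pi$. Along a sequence such that $\mathcal Z_T\Rightarrow\mathcal Z$, it converges in law to $Q/\pi$, where
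$$Q:=-\Pi_{\mathcal Z}'(0)=\lim_{A\to\infty}\sum_{\rho\in\mathcal Z,\ |\rho|\le A}\frac1\rho.$$
Since $\mathcal Z$ is symmetric with respect to the real axis, $Q$ is real, and
$$F_{\mathcal Z}(0)=\lim_{A\to\infty}\sum_{\rho\in\mathcal Z,\ |\rho|\le A}\frac1{\rho^\flat}=Q+iV,\qquad V:=\sum_{\rho\in\mathcal Z}\frac{|\Im\rho|}{|\rho|^2}.$$
Let $\mathcal C$ be a standard Cauchy variable, independent of $\mathcal Z$. By \eqref{cf}, for $\tau>0$,
$$\E[e^{i\tau(Q+V\mathcal C)}]=\E[e^{i\tau(Q+iV)}]=e^{-\pi\tau}.$$
So $Q+V\mathcal C$ has the law of $\pi\mathcal C$. If $\mathcal Z\subset\R$ almost surely, then $V=0$ and $Q/\pi$ is a standard Cauchy variable. Conversely, if $Q$ has the law of $\pi\mathcal C$, the Poisson formula for the nonnegative harmonic function $\log|z+i|$ gives
$$\E\log|Q+i(1+V)|=\E\log|Q+V\mathcal C+i|=\E\log|Q+i|<\infty.$$
This forces $V=0$, that is, $\mathcal Z\subset\R$ almost surely.

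Thus the Cauchy limit holds if and only if every subsequential limit of $\mathcal Z_T$ is supported in $\R$. If \eqref{collapse} holds, this is the case, by \eqref{first}. Conversely, if all these limits are supported in $\R$, they have intensity one, so \eqref{noescape} holds along every convergent subsequence. It then holds when $T\to\infty$, and \eqref{first} gives \eqref{collapse}. This completes the proof.

\end{document}
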